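\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

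\title[Physical measures for almost hyperbolic attractors]
{Physical measures for almost hyperbolic attractors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ara\'ujo and Tahzibi showed that a transitive attractor with a dominated
splitting has a unique physical measure, with a basin of full volume, when the
dominating bundle expands volume and hyperbolicity fails only on a set of small
Hausdorff dimension. We give a short proof of this theorem and of the
accompanying stochastic stability. It needs no entropy theory of random maps, no
Pesin theory and no appeal to the Ledrappier--Young theorem. It includes the
case in which every invariant measure has a zero Lyapunov exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, of a compact
Riemannian manifold $M$ with distance $d$ and Lebesgue measure $m$. The
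\emph{basin} of an invariant probability measure $\mu$ is
\[
B(\mu)=\Big\{x\in M:\ \frac1n\sum_{j=0}^{n-1}\delta_{f^jx}\to\mu
\text{ in the weak$^*$ topology}\Big\},
\]
and $\mu$ is \emph{physical} when $m(B(\mu))>0$. Given a continuous function
$\phi$ on a compact invariant set, an \emph{equilibrium state} for $\phi$ is an
invariant probability measure on that set which maximizes
$h_\mu(f)+\int\phi\,d\mu$.

On a transitive hyperbolic attractor, minus the logarithm of the unstable
Jacobian has a single equilibrium state, and this is the physical measure
\cite{Si72,BR75,Ru76}. One indifferent fixed point can change the picture
completely \cite{HY95}. Ara\'ujo and Tahzibi \cite{AT08} gave conditions under
which it survives, even with uncountably many indifferent points.

Their proof, like that of Cowieson and Young \cite{CoYo05}, finds the measure as
a zero-noise limit. Nash's embedding theorem provides isometric noise. The
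entropy formula for random maps is carried to the limit by a random generating
partition. The limit is then analyzed with the Ledrappier--Young theorem
\cite{LY85}, Pesin's unstable manifolds and a result on Gibbs $cu$-states.

It is now known that noise is not needed to produce measures satisfying the
entropy formula: see Catsigeras, Cerminara and Enrich \cite{CCE15}, Yang and Cao
\cite{YC16}, and Crovisier, Yang and Zhang \cite{CYZ20}. The usual way from such
a measure to its basin still goes through \cite{LY85} and Pesin's absolute
continuity theorem. It requires negative exponents along the dominated bundle,
as do the recent basin criteria of Cao and Mi \cite{CM26} and of Bai, Lin and
Tian \cite{BLT26}. The hypotheses of \cite{AT08} do not guarantee such exponents
(Example~\ref{ex:neutral}). In \cite[Section 4.4]{AT08} the stable disks are
instead treated as leaves of a $C^{1+\zeta}$ foliation, a property which does not
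follow from their continuous dependence on the base point.

Here we prove directly that there is only one equilibrium state. A single volume
estimate then shows that it describes Lebesgue almost every orbit and that it is
the only zero-noise limit.

\subsection{The results}

The setting is that of \cite[Section 1.1]{AT08}. Let $U\ne\emptyset$ be open with
$f(\overline U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(U)$. Let
$T_UM=E\oplus F$ be a continuous splitting, with dimensions $d_E,d_F\ge1$, such
that
\begin{equation}\label{eq:dom}
\|Df|E(x)\|\cdot\|(Df|F(x))^{-1}\|\le\lambda<1\qquad(x\in U),
\end{equation}
and whose cones $\EE^a_x=\{v:\|v_F\|\le a\|v_E\|\}$ and
$\FF^a_x=\{v:\|v_E\|\le a\|v_F\|\}$ are invariant:
\begin{equation}\label{eq:cones}
Df^{-1}(\EE^a_{fx})\subset\EE^{\lambda a}_x,\qquad
Df(\FF^a_x)\subset\FF^{\lambda a}_{fx}\qquad(x\in U,\ 0<a<1).
\end{equation}
An \emph{$E$-disk} is a $C^{1+\alpha}$ embedded $d_E$-dimensional disk in $U$
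tangent to $\EE^a$, and \emph{$F$-disks} are defined likewise. The width $a$ will
play no role. We write
\begin{gather*}
E_1=\{x\in U:\|Df|E(x)\|=1\},\qquad F_1=\{x\in U:\|(Df|F(x))^{-1}\|=1\},\\
\vfi(x)=\log|\det Df|F(x)|.
\end{gather*}

\begin{maintheorem}[Ara\'ujo--Tahzibi]\label{thm:A}
Assume that
\begin{enumerate}
\item $\|Df|E(x)\|\le1$ and $\|(Df|F(x))^{-1}\|\le1$ at every $x\in U$;
\item $E_1$ meets each $E$-disk, and $F_1$ meets each $F$-disk, in a set of
Hausdorff dimension less than one;
\item $\vfi>0$ on $F_1$;
\end{enumerate}
and that $f|\Lambda$ is transitive. Then $\Lambda$ supports exactly one physical
measure $\mu$. Its $d_F$ Lyapunov exponents along $F$ are positive, and
$m(U\setminus B(\mu))=0$.
\end{maintheorem}

\begin{remark}\label{rmk:setting}
Given \eqref{eq:dom}, the inclusions \eqref{eq:cones} say that $E$ and $F$ are
invariant on all of $U$. In \cite{AT08} the splitting is introduced as invariant
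over $\Lambda$, and \eqref{eq:cones} is then recorded, for all widths and all
points of $U$, as a feature of the setting. It is used in this form in Section
4.1 there. It does not hold for an arbitrary continuous extension of the
splitting off $\Lambda$, so we list it among the standing assumptions; see
Example~\ref{ex:sink}.
\end{remark}

Let $\cE$ be the set of invariant probability measures on $\Lambda$ such that
$h_\mu(f)=\int\vfi\,d\mu$. A \emph{random perturbation} is a family
$(\theta_\ep)_{\ep>0}$ of probability measures on the $C^1$ embeddings of $U$ in
$M$, whose supports shrink to $f$ in the uniform $C^1$ topology as $\ep\to0$. A
probability measure $\mu^\ep$ on $U$ is \emph{stationary} if
$\mu^\ep=\int g_*\mu^\ep\,d\theta_\ep(g)$. By a \emph{zero-noise limit} we mean
an accumulation point, as $\ep\to0$, of stationary measures $\mu^\ep\ll m$. This
includes the non-degenerate isometric perturbations of \cite{AT08}, whose
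stationary measures are all absolutely continuous. The second main theorem of
that paper also follows from our argument.

\begin{maintheorem}[Ara\'ujo--Tahzibi]\label{thm:B}
Assume only (1) and (2). Then
\begin{enumerate}
\item[(i)] $\cE$ is the set of equilibrium states for $-\vfi$ on $\Lambda$, and
it contains all zero-noise limits;
\item[(ii)] $\cE$ has finitely many ergodic elements $\mu_1,\dots,\mu_k$ of
positive entropy, $k\ge0$, and each element of $\cE$ is a convex combination of
these and of a measure of zero entropy supported in $\{\vfi=0\}$;
\item[(iii)] each $\mu_i$ is physical and has $d_F$ positive Lyapunov exponents;
\item[(iv)] $k\le1$ if $f|\Lambda$ is transitive.
\end{enumerate}
\end{maintheorem}

In Theorem~\ref{thm:A} we shall find $\cE=\{\mu\}$, so that $\mu$ is
stochastically stable.

\subsection{Tools and sources}

We quote the plaque family theorem and the shadowing theorem for expansive
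homeomorphisms, both stated in Section~\ref{sec:disks}. Otherwise we use only the
mass distribution principle \cite{Fa90} and textbook ergodic theory: conditional
measures, the ergodic and generator theorems, the ergodic decomposition of
entropy, its upper semicontinuity for expansive maps, and the variational
principle (see \cite{Wa82} for the facts on entropy).

Several arguments are adapted from earlier work, although all are proved in
full. The compactness argument in Lemma~\ref{le:disks}(b) is a variant of one in
\cite{AT08}, and Lemma~\ref{le:holonomy} follows the classical scheme of
\cite{AS67}. Theorem~\ref{thm:gibbs} combines a comparison of entropy and
dimension, as in \cite{Yo82}, with the partitions and the convexity argument of
\cite{LS82,Le84,LY85}, which expansiveness makes very short.
Section~\ref{sec:averages} is the volume and large deviation method of
\cite{BR75,Yo90}, used for similar purposes in \cite{CQ01,Qi11,CCE15,CYZ20}. We
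know of no earlier source for the counting argument of
Section~\ref{sec:contraction}, which deals with zero exponents. Its conclusion is
in the spirit of the invariance principle \cite{AV10}.

After two examples in Section~\ref{sec:examples}, we construct the stable and
unstable disks in Section~\ref{sec:disks}. Section~\ref{sec:contraction} shows
that stable distances inside the attractor typically decay exponentially.
Uniqueness of equilibrium states is proved in Section~\ref{sec:equilibrium}, the
volume estimate in Section~\ref{sec:averages}, and the two theorems in
Section~\ref{sec:proofs}.

\section{Two examples concerning the hypotheses}\label{sec:examples}

These examples are only illustrations and are not used in the proofs.

\begin{example}\label{ex:neutral}
Let $S$ be the solenoid map of degree two which contracts the disks of the solid
torus by $1/10$, and let $\Sigma$ be its attractor. Take a smooth, $C^1$-small
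function $\tau\ge0$ vanishing exactly on $\Sigma$. Near
$\Lambda=\Sigma\times\{0\}$ put
\[
f(w,t)=(Sw,\ t-t^3-\tau(w)t).
\]
Let $E$ be spanned by the disks and the $t$-axis, and let $F$ be an invariant
extension of the unstable bundle. Then $\|Df|E\|\le1$, with equality exactly on
$\Lambda$, and $E$-disks meet $\Lambda$ in dimension at most $\log2/\log10$. So
Theorem~\ref{thm:A} applies, and every invariant measure on $\Lambda$ has a zero
exponent.
\end{example}

\begin{example}\label{ex:sink}
Give $\RR^2$ the norm $(x^2+xy+y^2)^{1/2}$ and let $f(x,y)=(x/2,\,y-y^3)$ near
the origin. Take $E=\RR(1,0)$ and $F=\RR(-20(x^2+y^2),1)$. The derivative raises
the squared norm of the last vector by $10x^2+4y^2$ plus terms of order four.
Thus \eqref{eq:dom}, (1) and (2) hold, and the splitting is invariant over
$\Lambda=\{0\}$, which is nevertheless a sink. So \eqref{eq:cones} cannot be
omitted from the construction of unstable disks inside $\Lambda$, here or in
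\cite{AT08}.
\end{example}

\section{Stable and unstable disks}\label{sec:disks}

From now on (1) and (2) are assumed. We write
$S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$, and $\vol$ for the induced volume on
$d_F$-dimensional submanifolds. The constant $C$ may change from line to line.
All singular values of $Df|F$ are at least $1$, so
\begin{equation}\label{eq:norm}
1\le\|Df|F\|\le e^{\vfi}.
\end{equation}

\subsection{Two estimates in the cones}

If $x\in U$, $v\in\FF^{1/3}_x$ and $n\ge0$, then
\begin{equation}\label{eq:half}
\|Df^nv\|\ge\tfrac23\|Df^nv_F\|\ge\tfrac23\|v_F\|\ge\tfrac12\|v\|.
\end{equation}
Next let $x\in f(\overline U)$, let $y$ be close to $x$, and let
$L\subset\FF^{1/3}_y$ be a $d_F$-plane. In the exponential chart at $x$, the
plane $L$ is the graph of a linear map $F(x)\to E(x)$, of norm
$\sigma(x,L)\le1$. In the charts at $x$ and $fx$ we have
$Df(y)=Df(x)+O(d(x,y)^\alpha)$. With \eqref{eq:dom} this gives
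\begin{equation}\label{eq:slope}
\begin{split}
\sigma(fx,Df L)&\le\lambda\,\sigma(x,L)+Cd(x,y)^\alpha,\\
\big|\log|\det Df|L|-\vfi(x)\big|&\le C\sigma(x,L)+Cd(x,y)^\alpha.
\end{split}
\end{equation}
Both estimates have counterparts for $f^{-1}$ and $E$, along orbit segments in
$f(\overline U)$.

\subsection{Product structure and shadowing}

The plaque family theorem \cite[Theorem 5.5]{HPS77} gives, for a dominated
splitting over a compact invariant set $\Lambda$, two families of $C^1$ embedded
disks $\cD^E(x)$, $\cD^F(x)$, $x\in\Lambda$, with the following properties. They
are centered at $x$, tangent there to $E(x)$ and $F(x)$, and continuous in $x$ for
the $C^1$ topology. They are also \emph{locally invariant}: $f^{\pm1}$ maps a
neighborhood of uniform size of $x$ in its plaque into the plaque of $f^{\pm1}x$.

We shrink the plaques so that they lie in $f(U)$, are tangent to the cones of
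width $1/3$, and have intrinsic distances $d^s,d^u\le2d$. Let $W^s_r(x)$ and
$W^u_r(x)$ be the closed intrinsic balls of radius $r$ about $x$ in $\cD^E(x)$
and $\cD^F(x)$. We fix a small $\delta\in(0,1)$ and omit the subscript when
$r=\delta$.

\begin{lemma}\label{le:disks}
If $\delta$, and then $\ep_0$, are small enough, the following hold for
$x,y\in\Lambda$.
\begin{enumerate}
\item[(a)] $W^s(x)$ lies in an $E$-disk tangent to $E$, and $W^u(x)$ lies in an
$F$-disk tangent to $F$ and contained in $\Lambda$. In particular $f$ does not
increase $d^s$ and $f^{-1}$ does not increase $d^u$. The function $\vfi$ is
$\alpha$-H\"older on $W^u(x)$, uniformly in $x$.
\item[(b)] The diameters of $f^nW^s(x)$ and $f^{-n}W^u(x)$ tend to zero as
$n\to\infty$, uniformly in $x$.
\item[(c)] If $d(x,y)\le\ep_0$, then $W^s(x)\cap W^u(y)$ is a single point
$[x,y]$. It is continuous in $(x,y)$ and lies within $Cd(x,y)$ of $x$.
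\item[(d)] If $d(f^nx,f^ny)\le\ep_0$ for all $n\ge0$, then $y\in W^s(x)$. If this
holds for all $n\le0$, then $y\in W^u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma$ be a short $C^1$ curve in $\cD^F(x)$ starting at $x$. As long as
$f^{-n}\gamma\subset\cD^F(f^{-n}x)$, its length is at most twice that of
$\gamma$, by \eqref{eq:half}. By local invariance, the inclusion then holds for
all $n\ge0$. So $\gamma\subset\Lambda$, and $\dot\gamma\in\FF^{\lambda^n/3}$ for
all $n$, that is, $\dot\gamma\in F$. For two points $z,z'$ of the plaque near $x$
we get $d(f^{-n}z,f^{-n}z')\le2d(z,z')$. Iterating \eqref{eq:slope} from time
$-n$ and letting $n\to\infty$ gives $\sigma(z,F(z'))\le Cd(z,z')^\alpha$. Hence
near $x$ the plaque is $C^{1+\alpha}$ and $\vfi$ is H\"older on it. Reversing time
gives the tangency and regularity of $\cD^E(x)$.

(b) Fix a small $r>0$. Consider all $\delta$-Lipschitz curves
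$\gamma:[0,1]\to W^s(x)$, $x\in\Lambda$, whose endpoints are at least $r/2$
apart. They form a compact family for uniform convergence. The image of each has
Hausdorff dimension one, so by (2) it is not contained in $E_1$. Thus the
continuous functional $\int_0^1\|Df|E(\gamma(t))\|\,dt$ has a maximum $\tau<1$ on
the family. Taking shortest paths with constant speed, we obtain
$d^s(fx,fz)\le\tau d^s(x,z)$ whenever $z\in W^s(x)$ and $d^s(x,z)\ge r$. So
$f^nW^s(x)\subset W^s_r(f^nx)$ once $\tau^n\delta\le r$. The unstable case is the
same.

(c) This is uniform transversality of the two continuous families.

(d) By local invariance, $f[x,y]=[fx,fy]$ whenever both brackets are defined. In
the first case, therefore, $[x,y]\in f^{-n}W^u(f^ny)$ for all $n\ge0$, and (b)
gives $[x,y]=y$. In the second case $[y,x]=y$ for the same reason.
\end{proof}

By (c) and (d), $f|\Lambda$ is expansive. We call a compact invariant set
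$X\subset\Lambda$ \emph{saturated} if $W^u(x)\subset X$ for all $x\in X$. For
example, $\Lambda$ is saturated. For such a set, (c) gives
\begin{equation}\label{eq:attract}
y\in\Lambda,\quad d(y,X)\le\ep_0\quad\Longrightarrow\quad
W^s(y)\text{ meets $X$ within $Cd(y,X)$ of $y$.}
\end{equation}

We use the following theorem \cite{Re83,Om86}; see \cite{Ac19} for an elementary
proof. Let a homeomorphism of a compact metric space be expansive. Suppose that
for each $\ep>0$, and all sufficiently close $x,y$, some orbit stays $\ep$-close
to that of $x$ in the future and to that of $y$ in the past. Then the map has the
\emph{shadowing property}: for each $\ep>0$ there is $\ep'>0$ such that every
$\ep'$-pseudo-orbit, meaning $d(fx_j,x_{j+1})\le\ep'$ for all $j$, stays
$\ep$-close to a true orbit.

A saturated set $X$ is closed under the bracket, so the theorem applies to $f|X$.
If $X$ is also transitive, then periodic points are dense in it, since by
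expansiveness an orbit shadowing a periodic pseudo-orbit is periodic. Here
\emph{transitive} means that $X=\omega(x)$ for some $x\in X$. Supports of ergodic
measures are transitive. For $\Lambda$, which has no isolated points, the
definition is equivalent to the existence of a dense orbit.

\subsection{Holonomy under exponential contraction}

\begin{lemma}\label{le:exp}
Let $\mu$ be an ergodic measure on $\Lambda$. If $\mu(E_1)<1$, then
$\diam f^nW^s(x)$ decays exponentially for every $x\in\Lambda\cap B(\mu)$. If
$\mu(F_1)<1$, then $\diam f^{-n}W^u(x)$ decays exponentially for $\mu$-almost
every $x$, and all exponents of $\mu$ along $F$ are positive.
\end{lemma}

\begin{proof}
The function $\psi=\log\|Df|E\|$ is continuous and $\int\psi\,d\mu<0$. By
Lemma~\ref{le:disks}(b), $\frac1nS_n\psi\to\int\psi\,d\mu$ uniformly on $W^s(x)$,
and this disk is tangent to $E$. For the second claim apply the ergodic theorem to
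$f^{-1}$ and $\log\|(Df|F)^{-1}\|$.
\end{proof}

\begin{lemma}\label{le:holonomy}
Let $A\subset W^u_{\ep_0/2}(x_0)$ be a Borel set with $\vol A>0$. Let
$D\subset U$ be a $C^1$ disk of dimension $d_F$ tangent to $\FF^{1/3}$, and let
$H:A\to D\setminus\partial D$ be continuous. Suppose that, for each $x\in A$, the
sequence $d(f^nx,f^nHx)$, $n\ge0$, is bounded by $\ep_0/4$ and decays
exponentially. Then $H(A)$ contains a compact set of positive volume in $D$.
\end{lemma}

\begin{proof}
Choose a compact $K\subset A$ of positive volume on which the exponential decay
is uniform. For large $n$ put $r=n^{-1/\alpha}$. For $x\in K$, let $D_n(x)$ be the
preimage under $f^n$ of the intrinsic $r$-ball about $f^nHx$ in $f^nD$, and let
$B_n(x)=f^{-n}W^u_{10r}(f^nx)$.

By \eqref{eq:half}, $f^jD_n(x)$ lies within $2r$ of $f^jHx$ for $0\le j\le n$. In
particular $D_n(x)$ misses $\partial D$. Since $f^nD$ is tangent to the cones,
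$\vol f^nD_n(x)\ge r^{d_F}/C$, while $\vol f^nB_n(x)\le Cr^{d_F}$. As
$nr^\alpha=1$, every $y\in D_n(x)\cup B_n(x)$ satisfies
$\sum_{j<n}d(f^jx,f^jy)^\alpha\le C$. By \eqref{eq:slope}, the Jacobian of $f^n$
on both sets equals $e^{S_n\vfi(x)}$ up to a bounded factor. Hence
\[
\vol B_n(x)\le C\vol D_n(x),
\]
with $C$ independent of $n$ and $x$.

Take a maximal family of points $x_i\in K$ such that the $D_n(x_i)$ are pairwise
disjoint. For $x\in K$, the set $D_n(x)$ meets some $D_n(x_i)$, so
$d(f^jHx,f^jHx_i)\le4r$ for $0\le j\le n$. For large $n$ it follows that
$d(f^nx,f^nx_i)\le5r$, and that $d(f^jx,f^jx_i)\le\ep_0$ for $0\le j\le n$. The
last bound also holds for $j<0$, because $x,x_i\in W^u_{\ep_0/2}(x_0)$. By
Lemma~\ref{le:disks}(d), $x\in B_n(x_i)$. Therefore
\[
\vol K\le C\sum_i\vol D_n(x_i)\le C\vol\{y\in D:d(y,H(K))\le2r\}.
\]
Letting $n\to\infty$ gives $\vol K\le C\vol H(K)$.
\end{proof}

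\section{Stable distances inside the attractor}\label{sec:contraction}

In Example~\ref{ex:neutral} no stable disk shrinks exponentially, but its
intersection with the attractor does. We now show that this is a general fact.

\begin{proposition}\label{pr:contraction}
Let $\mu$ be an ergodic measure whose support $X$ is saturated. If
$y\in X\cap B(\mu)$ and $z\in X\cap W^s(y)$, then $d(f^ny,f^nz)$ decays
exponentially.
\end{proposition}

When $\mu(E_1)<1$ this is Lemma~\ref{le:exp}. So for the rest of the section we
assume $X\subset E_1$. By \eqref{eq:dom},
\begin{equation}\label{eq:unif}
\|(Df|F)^{-1}\|\le\lambda\quad\text{on }X.
\end{equation}
The idea is that a small displacement in a neutral direction fades only
subexponentially. If $X$ contained one, we could choose $q$ times in succession
whether or not to make it. This would produce $2^q$ points too far apart to fit
in $M$.

\subsection{Neutral directions}

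For $x\in X$ let $N_n(x)$ be the kernel of the non-negative quadratic form
$\|v\|^2-\|Df^nv\|^2$ on $E(x)$. These subspaces decrease to a subspace $N(x)$,
and $DfN(x)\subset N(fx)$. For $v\in N(x)$ and $w\in E(x)$ we have
$\langle Dfv,Dfw\rangle=\langle v,w\rangle$. Taking $v=\pi w$, where $\pi:E\to N$
is the orthogonal projection, we get
\begin{equation}\label{eq:pi}
\|\pi Df w\|\ge\|\pi w\|\qquad(w\in E(x)).
\end{equation}

Each $\dim N_n$ is upper semicontinuous. So near a point where $\dim N$ is
minimal, $N$ coincides with a fixed $N_n$ and has constant dimension; hence it is
continuous there. Choose a periodic point $p$ in this open subset of $X$. The
derivative of the return map at $p$ preserves $N(p)$ and its orthogonal
complement $N(p)^\perp$ in $E(p)$, and some power of it contracts $N(p)^\perp$.
We may thus fix a multiple $\ell$ of the period, and $0<\ep<\ep_0/3$, such that
\[
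N\text{ is continuous and }\|Df^\ell|N^\perp\|\le\tfrac1{20}
\quad\text{on }Q=\{x\in X:d(x,p)\le2\ep\}.
\]

A \emph{stable pair} consists of distinct points $y,z\in X$ with $z\in W^s(y)$.
For such a pair and $j\ge0$, let $u_j$ be the $E$-component of
$\exp_{f^jy}^{-1}(f^jz)$, and put
\[
s_j=d^s(f^jy,f^jz),\qquad a_j=\|\pi u_j\|.
\]
The sequence $s_j$ decreases to zero, uniformly over all pairs. The ratio
$\|u_j\|/s_j$ lies in $[\frac12,2]$ and tends to $1$ uniformly as $s_j\to0$. By
Taylor's formula, $u_{j+1}=Dfu_j+O(s_j^{1+\alpha})$. Using \eqref{eq:pi} and the
choice of $\ell$, we find constants $K,\rho>0$ such that
\begin{align}
a_{j+1}&\ge a_j-Ks_j^{1+\alpha},\label{eq:a}\\
s_{j+\ell}&\le a_j+s_j/10\qquad\text{if $f^jy\in Q$ and $s_j\le\rho$.}
\label{eq:s}
\end{align}
We call the pair \emph{neutral at time $j$} if $f^jy\in Q$, $s_j\le\rho$ and
$a_j\ge s_j/4$.

\begin{lemma}\label{le:persist}
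Let a stable pair be neutral at time $j$. Suppose that $t\ge\ell$,
$f^{j+t}y\in Q$ and $Kts_j^\alpha\le1/8$. Then the pair is neutral at time $j+t$,
and
\[
a_{j+t}\ge(1-4Kts_j^\alpha)\,a_j\ge a_j/2.
\]
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{eq:a} and $s_j\le4a_j$. By \eqref{eq:s},
$s_{j+t}\le s_{j+\ell}\le2a_j\le4a_{j+t}$.
\end{proof}

\subsection{The counting argument}

\begin{lemma}\label{le:count}
There is $\rho'\in(0,\rho)$ such that $a_0<s_0/2$ for every stable pair with
$d(y,p)<\ep$ and $s_0\le\rho'$.
\end{lemma}

\begin{proof}
Take $\ep'<\ep$ such that $\ep'$-pseudo-orbits in $X$ are $\ep$-shadowed in $X$.
By transitivity and compactness, there is $R$ such that any point of $X$ can be
joined to any other by an $\ep'/2$-pseudo-orbit with between $1$ and $R$ steps.

If the lemma fails, there are stable pairs $(y,z)$ with $d(y,p)<\ep$,
$a_0\ge s_0/2$ and $r=s_0$ arbitrarily small. Let $n$ be the least integer with
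$\lambda^n\le r^2$, so that $n=O(|\log r|)$. We fix such a pair with $r$ so small
that
\begin{itemize}
\item $r<\ep'/2$, $n\ge\ell$ and $K(n+R)(2r)^\alpha\le1/8$;
\item every stable pair $(y',z')$ with $d(y,y'),d(z,z')\le2r^2$ is neutral at
time $0$ and has $r/2\le d^s(y',z')\le2r$.
\end{itemize}
The second condition can be met because $E$, $F$ and $N$ are uniformly continuous
on $Q$, so that such a change of the pair alters $a_0$ and $s_0$ by $o(r)$.

Let $x\in\{y,z\}$. If $x'\in X$ and $d(f^jx,f^jx')\le\ep$ for all $j\le n$, then
$f^nx'\in W^u(f^nx)$, and \eqref{eq:unif} gives $d(x,x')\le r^2$. By compactness
there is $k\ge0$ such that, for $x\in\{y,z\}$ and $x'\in X$,
\begin{equation}\label{eq:locate}
d(f^jx,f^jx')\le\ep\ \text{ for }-k\le j\le n
\quad\Longrightarrow\quad d(x,x')\le2r^2.
\end{equation}
Put $G=k+n+2R$. Choose $T$ so large that $KGs_j^\alpha\le1/8$ for all stable
pairs and all $j\ge T\ell$.

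We form an $\ep'$-pseudo-orbit $L_y$ from $p$ to $p$ as follows. Go from $p$ to
$f^{-k}y$ in at most $R$ steps, and follow the orbit of $y$ up to $f^ny$. Return
to $p$ by an $\ep'/2$-pseudo-orbit of at most $R$ steps. Finally \emph{rest},
that is, follow the orbit of $p$ for $T\ell$ steps. We form $L_z$ in the same way,
except that after $f^nz$ it uses the points that $L_y$ uses after $f^ny$. This is
allowed since $r<\ep'/2$. From their visits to $y$ and $z$ onwards, the two loops
have equal duration and stay $r$-close.

For each word $w\in\{y,z\}^q$, concatenate the corresponding $q$ loops so that the
last ends at time $0$. Complete this pseudo-orbit by infinite rests in the past
and in the future. Let $x_w\in X$ be a point whose orbit $\ep$-shadows it.

Let $w\ne w'$ and consider the last position at which they differ. Say that $w$
has the letter $y$ there. By \eqref{eq:locate}, for some $0\le t\le q(G+T\ell)$
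the points $y'=f^{-t}x_w$ and $z'=f^{-t}x_{w'}$ lie within $2r^2$ of $y$ and $z$.
Their forward orbits stay within $2\ep+r<\ep_0$ of each other. By
Lemma~\ref{le:disks}(d) they form a stable pair, which is therefore neutral at
time $0$. From now on $a_j$ and $s_j$ refer to $(y',z')$, and time is counted from
this pair.

Put $t_0=0$. In each subsequent rest mark every $\ell$-th time, both endpoints
included, and call the marked times $t_1<t_2<\cdots$. Then $f^{t_i}y'\in Q$ for
all $i$, and every gap $t_{i+1}-t_i$ lies between $\ell$ and $G$. The first $T+1$
gaps are at most $n+R$, and the others begin after time $T\ell$. By the choices of
$r$ and $T$, Lemma~\ref{le:persist} applies to each gap in turn. Thus
\[
a_{t_0}\ge r/8,\qquad
a_{t_{i+1}}/a_{t_i}\ge\max\{\tfrac12,\ 1-4KGs_{t_i}^\alpha\}.
\]
The last bound tends to $1$ as $i\to\infty$, uniformly in $q,w,w'$. Hence
$s_i\ge s_{t_i}\ge a_{t_i}/2\ge e^{-o(i)}$, with the same uniformity. It follows
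that
\[
d(x_w,x_{w'})\ge\tfrac12s_t\ge\tfrac12s_{q(G+T\ell)}\ge e^{-o(q)}.
\]
But an $\eta$-separated subset of $M$ has at most $C\eta^{-\dim M}$ points. So
$2^q\le e^{o(q)}$, which is false for large $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:contraction}]
We may assume $z\ne y$. Eventually $s_j\le\rho'$. From then on,
Lemma~\ref{le:count} and \eqref{eq:s} give $s_{j+\ell}\le\frac35s_j$ whenever
$d(f^jy,p)<\ep$. These times have positive lower density, because $y\in B(\mu)$
and $p\in\supp\mu$. Since $s_j$ never increases, it decays exponentially.
\end{proof}

\section{Equilibrium states with positive entropy}\label{sec:equilibrium}

We first show that these measures describe almost every point of some unstable
disks. We then compare two of them by holonomy.

\subsection{Conditional measures on unstable disks}

\begin{theorem}\label{thm:gibbs}
Let $\mu$ be an ergodic measure on $\Lambda$ whose entropy $h$ is positive and
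satisfies $h\ge\int\vfi\,d\mu$. Then $\mu\in\cE$, $\mu(F_1)=0$, and $\supp\mu$ is
saturated. Moreover
\begin{equation}\label{eq:full}
\vol\big(W^u(x)\setminus B(\mu)\big)=0\quad\text{for $\mu$-almost every }x.
\end{equation}
\end{theorem}

\begin{proof}
Cover $\Lambda$ by finitely many balls $B(c_i,\rho_i)$ with $\rho_i<\ep_0/2$,
such that the monotone function $t\mapsto\mu(B(c_i,t))$ is differentiable at
$\rho_i$. Let $\cP$ be the partition of $\Lambda$ which they generate. The points
$x$ with $\Lambda\cap B(x,t)\not\subset\cP(x)$ form a set of measure $O(t)$. By the
Borel--Cantelli lemma, for almost every $x$ there is $\kappa(x)>0$ such that
\begin{equation}\label{eq:boundary}
\Lambda\cap B\big(f^jx,\ \kappa(x)/(1+j^2)\big)\subset\cP(f^jx)
\qquad(j\in\ZZ).
\end{equation}
Put $\xi=\bigvee_{j\ge0}f^j\cP$ and $\xi_n=f^{-n}\xi$. Let $\mu_x$ be the
conditional measure of $\mu$ on $\xi(x)$. By Lemma~\ref{le:disks},
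$\xi(x)\subset W^u(x)$ and $\cP$ is a generator. So the function
$I(x)=-\log\mu_x(\xi_1(x))$ has integral $h$, and invariance gives
\begin{equation}\label{eq:info}
-\log\mu_x(\xi_n(x))=S_nI(x)=nh+o(n)\quad\text{almost everywhere.}
\end{equation}

\emph{The set $F_1$ is null.} Fix $\eta>0$ and put $r_n=e^{-n(h+3\eta)}$. For
typical $x$ and large $n$ we have $S_j\vfi(x)\le S_n\vfi(x)\le n(h+\eta)$ for
$0\le j\le n$. By \eqref{eq:norm}, the continuity of $\vfi$ and induction on
$j\le n$, the set $f^jW^u_{r_n}(x)$ lies in the unstable ball about $f^jx$ of
radius
\[
r_ne^{S_j\vfi(x)+j\eta}\le e^{-n\eta}.
\]
By \eqref{eq:boundary}, $\xi(x)\cap B(x,r_n/2)\subset\xi_n(x)$ for large $n$. From
\eqref{eq:info}, letting $\eta\to0$, we get
\[
\liminf_{r\to0}\frac{\log\mu_x(B(x,r))}{\log r}\ge1
\quad\text{for almost every }x.
\]
Recall that $\mu_y=\mu_x$ for $y\in\xi(x)$. By the mass distribution principle
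\cite[Proposition 4.9]{Fa90}, almost every $\mu_x$ therefore vanishes on Borel sets
of Hausdorff dimension less than one. By (2), $F_1\cap W^u(x)$ is such a set. So
$\mu(F_1)=0$.

\emph{The conditional measures are equivalent to volume.} By Lemma~\ref{le:exp}
and \eqref{eq:boundary}, for almost every $x$ we have
$f^{-j}W^u(x)\subset\cP(f^{-j}x)$ for all large $j$. Hence $\xi(x)$ contains a
neighborhood of $x$ in $W^u(x)$, and
\begin{equation}\label{eq:swallow}
f^{-n}W^u(x)\subset\xi(f^{-n}x)\quad\text{for all large }n.
\end{equation}
Since $\vfi$ is H\"older on unstable disks, the function
\[
\Delta_x(y)=\exp\sum_{j\ge1}\big(\vfi(f^{-j}x)-\vfi(f^{-j}y)\big)
\]
is bounded away from $0$ and $\infty$ on $\xi(x)$. Put
$Z(x)=\int_{\xi(x)}\Delta_x\,d\vol\in(0,\infty)$. Let $\nu_x$ be the probability
measure on $\xi(x)$ with density $\Delta_x/Z(x)$; it depends only on the atom
$\xi(x)$. The change of variables $f^n:\xi_n(x)\to\xi(f^nx)$ gives
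\[
0\le-\log\nu_x(\xi_n(x))=S_n\vfi(x)+\log Z(x)-\log Z(f^nx).
\]
A measurable coboundary $g-g\circ f^n$ which is bounded below has integral zero:
truncate $g$, and apply monotone convergence to the positive and negative parts
of the truncated coboundary. Together with \eqref{eq:info} this yields
\[
\int\sum_{A\in\xi_n,\ A\subset\xi(x)}\mu_x(A)\log\frac{\mu_x(A)}{\nu_x(A)}
\;d\mu(x)=n\Big(\int\vfi\,d\mu-h\Big)\le0.
\]
By Jensen's inequality the finite sum is non-negative, and it vanishes only when
$\mu_x(A)=\nu_x(A)$ for every $A$. So $h=\int\vfi\,d\mu$. As the $\xi_n$ increase
to the partition into points, we also get $\mu_x=\nu_x$ almost everywhere.

The invariant set $B(\mu)\cap\supp\mu$ thus has full volume in almost every
$\xi(x)$. By \eqref{eq:swallow} it has full volume in almost every $W^u(x)$. This
proves \eqref{eq:full}. It also gives $W^u(x)\subset\supp\mu$ for a dense set of
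$x\in\supp\mu$, and by continuity for all of them.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
Let $\mu,\nu\in\cE$ be ergodic with positive entropy. If their supports are at
distance less than $\ep_0$, or if $\Lambda$ is transitive, then $\mu=\nu$.
\end{theorem}

\begin{proof}
Suppose that a transitive set $Y\subset\Lambda$ is at distance less than $\ep_0$
from a saturated set $X$. Applying \eqref{eq:attract} to a point $y$ with
$\omega(y)=Y$, we get $Y\subset X$. Both supports are transitive and saturated, so
under either hypothesis they are the same set $X$.

Choose $x,x'\in X$ very close to each other, such that $B(\mu)$ has full volume in
$W^u(x)$ and $B(\nu)$ has full volume in $W^u(x')$. For small $r$ put
$A=B(\mu)\cap W^u_r(x)$ and $H(y)=[y,x']\in X\cap W^s(y)$. By
Proposition~\ref{pr:contraction}, Lemma~\ref{le:holonomy} applies. So $H(A)$
contains a set of positive volume in $W^u(x')$, and meets $B(\nu)$. But
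$H(A)\subset B(\mu)$, because $y$ and $H(y)$ are asymptotic. Hence $\mu=\nu$.
\end{proof}

\section{Time averages with and without noise}\label{sec:averages}

Here we relate $\cE$ to Lebesgue measure. Given a sequence $g_1,g_2,\dots$ of
embeddings of $U$ which are $C^1$-close to $f$, we write
$g^j=g_j\circ\dots\circ g_1$, with $g^0$ the identity. Theorem~\ref{thm:A} needs
only the case $g_j=f$.

\begin{lemma}\label{le:volume}
Given $\eta>0$, there are $r,C>0$ and a $C^1$ neighborhood $\cU$ of $f$ such that,
for all sequences in $\cU$, all $x\in\Lambda$ and all $n\ge1$,
\[
m\{y:\ d(g^jy,f^jx)<r\text{ for }0\le j<n\}\le Ce^{n\eta-S_n\vfi(x)}.
\]
\end{lemma}

\begin{proof}
Work in the exponential charts along the orbit of $x$, and fix a small $b>0$. For
small $r$ and $\cU$, the map $g_{j+1}$ is, on the $r$-ball, as $C^1$-close as we
wish to the linear map $Df(f^jx)$. So its derivative sends $\FF^b_{f^jx}$ into
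$\FF^b_{f^{j+1}x}$. By the mean value inequality, two points whose difference lies
in the first cone are sent to points whose difference lies in the second.

Slice the set in the statement by planes parallel to $F(x)$. The image of a slice
under $g^{n-1}$ is a $b$-Lipschitz graph over a bounded subset of $F(f^{n-1}x)$,
so its volume is at most $C$. If $b$, $r$ and $\cU$ are small, the Jacobian of
$g^{n-1}$ on the slice is at least $e^{S_{n-1}\vfi(x)-n\eta}$. Fubini's theorem
finishes the proof.
\end{proof}

Let $P(\phi)=\sup_\mu\{h_\mu(f)+\int\phi\,d\mu\}$, the supremum being over
invariant probability measures on $\Lambda$. By expansiveness, entropy is upper
semicontinuous \cite[Theorem 8.2]{Wa82}, so the supremum is attained. By the
variational principle \cite[Theorem 9.10]{Wa82}, for any $r>0$ and any
$(n,r)$-separated sets $\Sigma_n\subset\Lambda$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{x\in\Sigma_n}e^{S_n\phi(x)}\le P(\phi).
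\]

\begin{theorem}\label{thm:averages}
The set $\cE$ is non-empty, compact and convex, and consists of the equilibrium
states for $-\vfi$. It contains almost all ergodic components of each of its
elements. Given $\psi\in C(M)$ and $\eta>0$, there is a $C^1$ neighborhood $\cU$
of $f$ such that, for every sequence in $\cU$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\psi(g^jy)\le
\max_{\mu\in\cE}\int\psi\,d\mu+\eta\quad\text{for $m$-almost every }y\in U.
\]
\end{theorem}

\begin{proof}
We first show that, for a suitable $\cU$ and $m$-almost every $y\in U$,
\begin{equation}\label{eq:pressure}
\limsup_{n\to\infty}\frac1n\sum_{j<n}\psi(g^jy)\le P(\psi-\vfi)+4\eta.
\end{equation}
Take $r$ as in Lemma~\ref{le:volume}, so small that $\psi$ varies by less than
$\eta$ over distances less than $r$. Put $U'=f^k(U)$ with $k$ large. For small
$\cU$, every map in $\cU$ sends $U'$ into itself, and $g^{k+1}(U)\subset U'$. As
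preimages of null sets under embeddings are null, it is enough to treat $y\in U'$.

If $k$ is large and $\cU$ is small, the points of $\Lambda$ nearest to the $g^jy$
form an arbitrarily fine pseudo-orbit. By shadowing, $(g^jy)_{j\ge0}$ stays within
$r/3$ of an orbit in $\Lambda$. Let $\Sigma_n$ be a maximal $(n,r/3)$-separated
subset of $\Lambda$. The sets of Lemma~\ref{le:volume}, for $x\in\Sigma_n$, then
cover $U'$. So
\[
\int_{U'}\exp\Big(\sum_{j<n}\psi(g^jy)\Big)\,dm(y)
\le Ce^{2n\eta}\sum_{x\in\Sigma_n}e^{S_n(\psi-\vfi)(x)}
\le Ce^{n(P(\psi-\vfi)+3\eta)}.
\]
Markov's inequality and the Borel--Cantelli lemma give \eqref{eq:pressure}.

Taking $\psi=0$ shows that $P(-\vfi)\ge0$. On the other hand, $\vfi\ge0$ and
Theorem~\ref{thm:gibbs} give $h_\mu(f)\le\int\vfi\,d\mu$ for every ergodic $\mu$.
The entropy of a measure is the average of the entropies of its ergodic
components. So $P(-\vfi)=0$, and the assertions about $\cE$ follow, compactness
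coming from upper semicontinuity.

For $t>0$ let $\mu_t$ be an equilibrium state for $t\psi-\vfi$. Then
\[
P(t\psi-\vfi)\le t\int\psi\,d\mu_t\quad\text{and}\quad
h_{\mu_t}(f)-\int\vfi\,d\mu_t\ge-2t\|\psi\|_\infty.
\]
By the second inequality, the accumulation points of $\mu_t$ as $t\to0$ lie in
$\cE$. By the first,
$P(t\psi-\vfi)\le t\big(\max_{\cE}\int\psi\,d\mu+\eta/2\big)$ for some $t>0$. It
remains to apply \eqref{eq:pressure} with $t\psi$ and $t\eta/8$ in place of $\psi$
and $\eta$.
\end{proof}

\begin{corollary}\label{co:limits}
For $m$-almost every $y\in U$, all accumulation points of
$\frac1n\sum_{j<n}\delta_{f^jy}$ belong to $\cE$. So do all zero-noise limits.
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, a probability measure $\nu$ belongs to $\cE$ if
$\int\psi\,d\nu\le\max_{\cE}\int\psi\,d\mu$ for all $\psi$ in a countable dense
subset of $C(M)$. The first claim follows on taking $g_j=f$. For the second, give
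$((g_j),y)$ the distribution $\theta_\ep^{\mathbb N}\times\mu^\ep$. By
stationarity, $\frac1n\sum_{j<n}\psi(g^jy)$ has mean $\int\psi\,d\mu^\ep$. Since
$\mu^\ep\ll m$, Fubini's theorem and Fatou's lemma give
$\int\psi\,d\mu^\ep\le\max_{\cE}\int\psi\,d\mu+\eta$ as soon as
$\supp\theta_\ep\subset\cU$.
\end{proof}

\section{Physical measures and stochastic stability}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (1) and (3), $\vfi>0$ on $\Lambda$. So every element of $\cE$ has positive
entropy. By Theorems~\ref{thm:unique} and~\ref{thm:averages}, $\cE$ consists of a
single measure $\mu$, which is ergodic. Its exponents along $F$ are positive by
Theorem~\ref{thm:gibbs} and Lemma~\ref{le:exp}. Corollary~\ref{co:limits} gives
$m(U\setminus B(\mu))=0$. If $\nu$ is any physical measure on $\Lambda$, then every
orbit in $B(\nu)$ enters $U$. Hence $m(B(\nu)\cap U)>0$, and $\nu=\mu$.
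\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Item (i) is contained in Theorem~\ref{thm:averages} and
Corollary~\ref{co:limits}. Theorem~\ref{thm:unique} gives (iv). It also gives the
finiteness in (ii), since the supports of distinct $\mu_i$ are at least $\ep_0$
apart. The other ergodic elements of $\cE$ have $\int\vfi\,d\mu=0$, so the
continuous function $\vfi\ge0$ vanishes on their supports. Ergodic decomposition
completes the proof of (ii).

For (iii), put $\mu=\mu_i$ and $X=\supp\mu$. The exponents along $F$ are positive
as before, and those along $E$ are non-positive by (1). To see that $\mu$ is
physical we distinguish two cases.

Suppose that $\mu(E_1)<1$. Take $x$ as in \eqref{eq:full} and
$A=B(\mu)\cap W^u_r(x)$ with $r$ small. In the exponential chart at $x$, consider
the disks $D$ of a fixed small size which are parallel to $F(x)$ and pass very
close to $x$. Let $H(y)$ be the point of $W^s(y)\cap D$. By Lemmas~\ref{le:exp}
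and~\ref{le:holonomy}, $B(\mu)$ has positive volume in each $D$. Fubini's theorem
gives $m(B(\mu))>0$.

Otherwise $X\subset E_1$, and $\vfi>0$ on $X$ by \eqref{eq:dom}. By
Theorem~\ref{thm:unique} and ergodic decomposition, $\mu$ is the only element of
$\cE$ supported in $X$. Let $y\in U$ be very close to $X$. As in the proof of
Theorem~\ref{thm:averages}, its forward orbit is closely shadowed by an orbit in
$\Lambda$, and this orbit stays close to $X$ by \eqref{eq:attract}. So $\omega(y)$
is an invariant subset of $\Lambda$ lying within $\ep_0$ of $X$. By
\eqref{eq:attract} and Lemma~\ref{le:disks}(b), $\omega(y)\subset X$.
Corollary~\ref{co:limits} now shows that $B(\mu)$ contains $m$-almost every point
of a neighborhood of $X$.
\end{proof}

\end{document}
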